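# Quantum mechanics and low energy nucleon dynamics with pions: renormalization to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-nucleon $T$-matrix when one-pion exchange is iterated and the more singular static pion-exchange potentials are treated in distorted-wave perturbation theory. For a class of local regulators we prove that the cutoff can be removed at every order and in every partial wave. The counterterms are Hermitian and energy independent, and there are no exceptional cutoffs. In a triplet wave with an attractive tensor force, coupled or not, $\lfloor\nu/3\rfloor+1$ counterterms suffice at order $\nu$, and in general none can be omitted. Once they are fitted to phase shifts, the half-shell triplet $T$-matrix is determined at all orders. The fully off-shell one is determined through order $l+l'+5$. We also show that the renormalized triplet series is the asymptotic expansion of a nonperturbative amplitude with a cutoff near the breakdown scale.

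## I. Introduction

In atomic physics one has both a Hamiltonian and a well-defined perturbation theory for the corrections to it. Nuclear physics has sought an equally secure starting point since Weinberg [1] proposed deriving the nucleon-nucleon ($NN$) interaction from chiral perturbation theory (for a review, see Ref. [2]). The obstacle is that the resulting potentials become more singular with each order. Gainutdinov and Mutygullina [3] approached this problem through the generalized dynamical equation [4]

$$
\frac{dT(z)}{dz}=-T(z)\,G_0^2(z)\,T(z). \tag{1}
$$

In the ${}^1S_0$ channel of the pionless theory they constructed a finite off-shell $T$-matrix to any order. From relative order $Q^2$ on, it contains constants that the phase shifts do not fix. They left the theory with pions open.

The leading order of that theory is now understood. An attractive $r^{-3}$ potential requires one short-distance phase [5], and one counterterm renormalizes each attractive triplet wave [6,7]. Birse [8] derived the scaling of contact interactions in the presence of the tensor force. Two-pion exchange was then included perturbatively [9–11], and such calculations have reached light nuclei [12]. Gasparyan and Epelbaum [13] found, however, that for common regulators the corrections diverge at an unbounded sequence of "exceptional" cutoffs. Remedies were proposed in Ref. [14]. The strongest analytic results known to us are those of Pavón Valderrama [15,16]. He showed that, at first order in distorted-wave perturbation theory, suitable coordinate-space regulators have no exceptional cutoffs, and that two subtractions renormalize two-pion exchange in coupled as well as uncoupled triplets. For cutoffs of the order of the breakdown scale, renormalizability has been proved at next-to-leading order [17]. Finite half-shell amplitudes were obtained for fully iterated singular potentials in Ref. [18]. We know of no proof covering arbitrary orders, where the singular corrections and their counterterms are themselves iterated.

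This paper has two aims. The first is to give such a proof. The second is to find how much of the off-shell $T$-matrix the phase shifts then determine. The main observation is that in a triplet wave all divergences of the scattering states, including those of the iterations, collect into one phase. The energy enters that phase only through the product $r^3z$.

In Sec. II we define the theory and state the results. In Sec. III we bring the radial equation to a normal form, and in Sec. IV we renormalize its phase. In Sec. V we remove the cutoff from the Green operator, and in Sec. VI from the off-shell $T$-matrix. Section VII treats the fit to data and the number of counterterms, Sec. VIII the accuracy of the expansion, and Sec. IX the singlet channels.

## II. The effective theory with pions

We set the nucleon mass to one, write $z=k^2$, and fix a partial wave. The radial Hamiltonian is $h=h_0+V$, where $h_0=-\partial_r^2+L/r^2$ and $L$ is diagonal with entries $l(l+1)$. Wave functions have one component, or two in a coupled wave.

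The long-range potential is $\sum_\nu\epsilon^\nu U_\nu(r)$. Here $U_0$ is one-pion exchange and $\epsilon$ counts powers of $Q/\Lambda$. Except in Sec. VIII, $\epsilon$ is a formal parameter and we calculate modulo $\epsilon^{N+1}$, with $N$ arbitrary. This is distorted-wave perturbation theory with all iterations of the corrections included. We write $f^{(\nu)}$ for the coefficient of $\epsilon^\nu$, and $[f]_j$ for the Taylor coefficient of $z^j$ at $z=0$. A bound on $f$ means a bound on each $f^{(\nu)}$.

The $U_\nu$ are assumed real symmetric, smooth for $r>0$, and exponentially decreasing at infinity. In a triplet wave we assume, for $r\le1$, $\nu\ge1$ and all $n\ge0$,

$$
|(r\partial_r)^n(r^3U_0-A)|\le C_nr,\qquad |(r\partial_r)^nU_\nu|\le C_nr^{-3-s\nu}. \tag{2}
$$

The matrix $A$ is proportional to $\boldsymbol\tau_1\cdot\boldsymbol\tau_2\,S_{12}$. It has a negative eigenvalue $-\alpha^2$ (attractive wave), a positive eigenvalue (repulsive wave), or one of each (coupled wave). We take $s>0$ such that $s\nu+\frac12$ is not a multiple of 3 for $\nu\le N+1$, and put

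$$
J_\nu=\left\lfloor\frac{s\nu+1/2}{3}\right\rfloor. \tag{3}
$$

Static chiral potentials behave as $r^{-3-\nu}$ up to logarithms (see Ref. [19] for two-pion exchange). For them $s$ may be taken just above 1, which gives $J_\nu=\lfloor\nu/3\rfloor$. We call this the chiral case.

Let $\chi_\nu(x)$ be any smooth real functions equal to 0 for $x\le2$ and to 1 for $x\ge3$. Let $w_0,w_1,\dots$ be smooth, nonnegative and nonzero, with supports in disjoint subintervals of $(2,3)$. For two cutoffs $0<\rho_0\le\rho$ the regulated potential is

$$
V=\mathbf 1_{r>\rho_0}U_0+\sum_{\nu=1}^N\epsilon^\nu\chi_\nu(r/\rho)\,U_\nu+\frac1{r^3}\sum_{\nu=0}^N\epsilon^\nu\sum_{i=0}^{J_\nu}c_i^{(\nu)}w_i(r/\rho). \tag{4}
$$

The counterterms are multiples of the unit matrix and are omitted in a repulsive wave. Let $G=(z-h)^{-1}$, and let $\phi_p$ be diagonal with entries $\hat j_l(pr)/p^{l+1}$, where $\hat j_l$ is the Riccati–Bessel function. The $T$-matrix is

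$$
T(p',p;z)=\langle\phi_{p'},(V+VGV)\phi_p\rangle,\qquad \langle f,g\rangle=\int_0^\infty f^Tg\,dr . \tag{5}
$$

Since $V$ is Hermitian and energy independent, Eq. (1) holds at every cutoff by the resolvent identity. By $\delta$ we denote the phase shift or, in a coupled wave, the sum of the eigenphases.

The momenta $p,p'$ range over a bounded real set. The variable $k$ ranges over a compact part of the closed upper half-plane that avoids $0$ and the bound-state poles of the limiting leading-order theory. The letter $\sigma$ denotes a positive exponent. For triplets in the chiral case it can be any number below $1/2$.

We will prove the following statements.

**(i)** In an attractive or coupled wave, prescribe $\delta^{(0)}$ modulo $\pi$ at one positive momentum, and each $\delta^{(\nu)}$ at $J_\nu+1$ distinct positive momenta. For *every* sufficiently small $\rho$ these data are reproduced by real couplings with $c_0^{(0)}=O(\rho^{1/2})$. Given this coupling, the others are unique. As $\rho\to0$, each half-shell amplitude $T^{(\nu)}(p',k;k^2)$ converges with error $O(\rho^\sigma)$. The limit does not depend on $\chi_\nu$, $w_i$ or $\rho_0$. In a repulsive wave the same convergence holds without counterterms.

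**(ii)** The fully off-shell element $T^{(\nu)}_{l'l}(p',p;z)$ converges to a regulator-independent limit if $s\nu<l+l'+6$. In the chiral case this means $\nu\le l+l'+5$. At higher orders it converges after subtraction of

$$
(z-p'^2)(z-p^2)\sum_{3j+2n+2n'\le s\nu-l-l'-6}d_{jnn'}(\rho)\,z^jp^{2n}p'^{2n'}. \tag{6}
$$

**(iii)** In the chiral case the number $\lfloor\nu/3\rfloor+1$ and the threshold $l+l'+6$ cannot be improved in general. The precise statements are given in Secs. VII and VI, respectively.

**(iv)** Let $\epsilon>0$ be a number. Take $\rho=(\epsilon/\mu)^{1/s}$ with $\mu$ a sufficiently small constant, and $\rho_0\le\rho^{3/2}$. Replace the last term of Eq. (4) by $r^{-3}\sum_{i\le J_{N+1}}c_iw_i$. For small $\epsilon$ the $c_i$ can be chosen so that the exact $S$-matrix differs by $O(\epsilon^{N+1})$ from the series in (i), summed through order $N$.

**(v)** In the singlet waves the on-shell part of (i) holds with the counterterms specified in Sec. IX.

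The triplet proofs are written for a coupled wave. For an uncoupled wave one deletes the components belonging to the absent eigenchannel.

## III. The dynamics at short distances

We work on $\rho_0\le r\le r_1$, where $r_1<1$ is small and independent of the cutoffs. Let $c_*$ be a small constant, with $r_1^3|z|\le c_*/2$ for all energies considered. We say that $f\in\mathcal S^a$ if its coefficients are holomorphic for $|z|<c_*r^{-3}$ and satisfy there

$$
|(r\partial_r)^nf^{(\nu)}|\le C_nr^{a-s\nu}, \tag{7}
$$

uniformly in the cutoffs. By Cauchy's estimate, each power of $z$ in a Taylor expansion of $f$ comes with a factor $r^3$.

Put $\tau=-2r^{-1/2}$ and $D=d/d\tau=r^{3/2}\partial_r$. Then $\mathcal S^a\mathcal S^{a'}\subset\mathcal S^{a+a'}$ and $D\mathcal S^a\subset\mathcal S^{a+1/2}$. A holomorphic function of an element of $\mathcal S^0$ is again in $\mathcal S^0$, provided the leading order stays in a compact part of its domain.

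Suppose for the moment that $|c^{(0)}|\le c_*$ and $c^{(\nu)}=O(\rho^{-s\nu})$. This will be verified in Sec. IV. Then

$$B=r^3(L/r^2+V-z)$$

belongs to $\mathcal S^0$, and $B^{(0)}$ is close to $A$. For $Y=(Y_1,Y_2)=(r^{-3/4}u,\,r^{3/4}u')$, the equation $(z-h)u=F$ reads

$$
DY=\begin{pmatrix}-\frac34r^{1/2}&1\\ B&\frac34r^{1/2}\end{pmatrix}Y+\begin{pmatrix}0\\ r^{9/4}F\end{pmatrix}. \tag{8}
$$

We diagonalize this system asymptotically. The method is classical [20], but we need it uniformly in the cutoffs and to all orders in $\epsilon$.

The symmetric matrix $B$ has simple eigenvalues $-q_0^2$ and $\kappa_0^2$. Its eigenvectors $e_a,e_r\in\mathcal S^0$ are normalized by $e^Te=1$. We substitute $Y=P_0X$, with $X=(x_1,x_2,x_+,x_-)$ and

$$
Y_1=\frac{e_ax_1}{\sqrt{q_0}}+\frac{e_r(x_++x_-)}{\sqrt{2\kappa_0}},\qquad
Y_2=\sqrt{q_0}\,e_ax_2+\sqrt{\frac{\kappa_0}2}\,e_r(x_+-x_-). \tag{9}
$$

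The Wronskian becomes the constant form $x_1\tilde x_2-x_2\tilde x_1+x_-\tilde x_+-x_+\tilde x_-$. Hence the new coefficient matrix lies in the Lie algebra of this form. It equals $H(q_0,\kappa_0)$ modulo $\mathcal S^{1/2}$, where

$$
H(q,\kappa)=\begin{pmatrix}0&q\\-q&0\end{pmatrix}\oplus\begin{pmatrix}\kappa&0\\0&-\kappa\end{pmatrix}.
$$

The Lie algebra is the direct sum of the space of matrices $H$ and a fixed real complement $\mathfrak m$. On $\mathfrak m$, commutation with $H(q_0,\kappa_0)$ has the eigenvalues $\pm2iq_0$, $\pm2\kappa_0$ and $\pm iq_0\pm\kappa_0$. These are bounded away from zero.

Suppose the coefficient matrix is $H+R$, with $H-H(q_0,\kappa_0)\in\mathcal S^{1/2}$ and $R\in\mathcal S^a$, $a\ge\frac12$. Solve $[H(q_0,\kappa_0),K]=-R_{\mathfrak m}$ for $K\in\mathcal S^a$ with values in $\mathfrak m$. The substitution $X\to e^KX$ gives

$$
e^{-K}(H+R)e^K-e^{-K}De^K=H+(R-R_{\mathfrak m})\pmod{\mathcal S^{a+1/2}}.
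$$

The term $R-R_{\mathfrak m}$ is absorbed into $H$. Repeating this step, we obtain for any $M$ a transformation $Y=PX$, with $P^{\pm1}\in\mathcal S^0$, such that

$$
DX=\big(H(q,\kappa)+R\big)X+P^{-1}\begin{pmatrix}0\\r^{9/4}F\end{pmatrix},\qquad R\in\mathcal S^M. \tag{10}
$$

The quantities $P-P_0$, $q-q_0$ and $\kappa-\kappa_0$ lie in $\mathcal S^{1/2}$.

This construction is local. The values of $P,q,\kappa,R$ at $r$ are holomorphic functions of finitely many derivatives of $B$ at the same point, and they are real for real $B$. Consequently they are independent of $\epsilon$ for $r\le2\rho$, and independent of the regulators and couplings for $r\ge3\rho$. A bar will mark quantities belonging to the unregulated potential. At leading order,

$$
q^{(0)}=\Big(\alpha^2+r^3z-\sum_ic_i^{(0)}w_i\Big)^{1/2}+O(r^{1/2}). \tag{11}
$$

This estimate is uniform for complex couplings $|c_i^{(0)}|\le c_*$, with any fixed number of them present.

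For $r<\rho_0$ the motion is free. Regular solutions therefore obey $u'=\Gamma u$ at $r=\rho_0$, where $\Gamma$ is holomorphic and $O(1/\rho_0)$ for $|z|\le\rho_0^{-2}$. Equivalently, $Y_2=O(\rho_0^{1/2})Y_1$. By Eq. (9), these solutions fill a plane within $O(\rho_0^{1/2})$ of the plane $x_2=0$, $x_+=x_-$.

On its intersection with $x_+=0$ we have $(x_1,x_2)\propto(\sin\vartheta_c,\cos\vartheta_c)$, with $\vartheta_c=\pi/2+O(\rho_0^{1/2})$. Cauchy's estimate gives $[\vartheta_c]_j=O(\rho_0^{2j+1/2})$ for $j\ge1$. Define

$$
\vartheta(r)=\vartheta_c+\int_{\rho_0}^rq\,d\tau,\qquad \Theta=\vartheta(r_1), \tag{12}
$$

and the rotated components $a=x_1\sin\vartheta+x_2\cos\vartheta$ and $d=x_1\cos\vartheta-x_2\sin\vartheta$. The regularity condition becomes

$$
d=\beta_1x_+,\qquad x_-=\beta_2a+\beta_3x_+\qquad(r=\rho_0), \tag{13}
$$

where the $\beta_i$ are bounded and independent of $\epsilon$.

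## IV. Renormalization of the short-distance phase

We choose real constants $\theta_j^{(\nu)}$ and impose

$$
[\Theta^{(\nu)}]_j=\theta_j^{(\nu)},\qquad 0\le j\le J_\nu. \tag{14}
$$

For $\nu=0$ the equality is meant modulo $2\pi$. We now show that these conditions can be met at every small $\rho$.

The derivative of $q^{(0)}$ with respect to a coupling is supported in $[2\rho,3\rho]$. Apply Cauchy's estimate to Eq. (11), both in $z$ and in the couplings. At $c^{(0)}=O(\rho^{1/2})$ this gives

$$
\mathsf M_{ji}=\frac{\partial[\Theta^{(0)}]_j}{\partial c_i^{(0)}}
=\rho^{3j-1/2}\left[-\frac{1}{2\alpha^{2j+1}}\binom{-1/2}{j}\int w_i(x)\,x^{3j-3/2}dx+O(\rho^{1/2})\right]. \tag{15}
$$

For $0\le i,j\le J$, the determinant of the integrals in Eq. (15) equals

$$\int\det(x_i^{3j})\prod_i w_i(x_i)\,x_i^{-3/2}dx_i .$$

The Vandermonde determinant has a fixed sign on the product of the supports, so this integral is nonzero. Thus $\rho^{1/2-3j}\mathsf M_{ji}$ tends to an invertible matrix. In particular it does not oscillate with $\rho$.

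At leading order $\mathsf M_{00}\sim-\rho^{-1/2}$. Hence $[\Theta^{(0)}]_0$ sweeps any fixed number of periods as $c_0^{(0)}$ runs over an interval of length $O(\rho^{1/2})$. This solves Eq. (14) for $\nu=0$.

Suppose that the couplings of orders below $\nu$ have been found, with the required bounds. The phase $\Theta^{(\nu)}$ is affine in $c^{(\nu)}$, with the matrix (15), so Eq. (14) reads

$$
\sum_{i=0}^{J_\nu}\mathsf M_{ji}\,c_i^{(\nu)}=\theta_j^{(\nu)}-\Xi_j. \tag{16}
$$

Here $\Xi_j$ is the value of $[\Theta^{(\nu)}]_j$ at $c^{(\nu)}=0$. It includes all iterations of lower orders. Since $q\in\mathcal S^0$, and $3j-\frac12-s\nu<0$ for $j\le J_\nu$,

$$
|\Xi_j|\le C\int_{2\rho}^{r_1}r^{3j-3/2-s\nu}dr\le C\rho^{3j-1/2-s\nu}.
$$

Equation (16) therefore has a unique real solution, and $c^{(\nu)}=O(\rho^{-s\nu})$. This closes the induction and justifies the supposition of Sec. III.

Let $q_>^{(\nu)}$ be $q^{(\nu)}$ minus its Taylor polynomial in $z$ of degree $J_\nu$. It is $O(r^{3J_\nu+3-s\nu})$, and $3J_\nu+\frac52-s\nu>0$. It is therefore integrable with respect to $d\tau$ at the origin, and the region $r<3\rho$ contributes $O(\rho^\sigma)$. Also $\vartheta_c(z)-\vartheta_c(0)=O(\rho_0^{5/2})$. Thus $\Theta=\bar\Theta+O(\rho^\sigma)$ modulo $2\pi$, where

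$$
\bar\Theta^{(\nu)}(z)=\sum_{j=0}^{J_\nu}\theta_j^{(\nu)}z^j+\int_0^{r_1}\bar q_>^{(\nu)}\,d\tau. \tag{17}
$$

This estimate and those below are uniform for bounded $\theta$.

## V. The Green operator and the removal of the cutoff

We next show that the phase is the only source of divergence in the Green function away from the origin. Define the weight

$$
\omega(r)=1\quad(r\le2\rho_0),\qquad \omega(r)=1+r^{-b}\quad(r>2\rho_0).
$$

The exponent $b$ may be increased a finite number of times, but it depends only on $N$ and $s$. We fix $M$ large compared with $b$, and then take $r_1$ small.

Consider $DX=HX+f$ with the condition (13) and with $(a,x_+)=(\xi_a,\xi_+)=\xi$ at $r=r_1$. In the rotated components its solution is

$$
\begin{aligned}
a(r)&=\xi_a-\int_r^{r_1}f_a\,d\tau',\\
x_+(r)&=E(r,r_1)\xi_+-\int_r^{r_1}E(r,r')f_+\,d\tau',\\
d(r)&=\beta_1x_+(\rho_0)+\int_{\rho_0}^rf_d\,d\tau',\\
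x_-(r)&=E(\rho_0,r)\big[\beta_2a(\rho_0)+\beta_3x_+(\rho_0)\big]+\int_{\rho_0}^rE(r',r)f_-\,d\tau',
\end{aligned} \tag{18}
$$

where $E(r,r')=\exp(-\int_r^{r'}\kappa\,d\tau)$ for $r\le r'$. We write this as $X=\mathcal E\xi+\mathcal Kf$.

The factors in Eq. (18) are estimated as follows. For $r\le2\rho_0$ the phase $\vartheta$ is independent of $\epsilon$. For larger $r$ we use $\vartheta=\Theta-\int_r^{r_1}q\,d\tau$. Since $\Theta^{(\nu)}$ is bounded for $\nu\ge1$, this gives $\vartheta^{(\nu)}=O(r^{-1/2-s\nu})$. The imaginary part of $\vartheta^{(0)}$ is bounded, because $q^{(0)}(z)-q^{(0)}(0)=O(r^3)$. Hence $\sin\vartheta$ and $\cos\vartheta$ are $O(\omega)$.

Next, $\operatorname{Re}\kappa^{(0)}$ is bounded below by a positive constant. With $\Delta=\tau'-\tau$ we have $|\int_r^{r'}\kappa^{(\nu)}d\tau|\le Cr^{-s\nu}\Delta$ and $r'/r\le(1+\Delta)^2$. Powers of $\Delta$ are absorbed by the exponential, so for some $\gamma>0$

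$$
|E(r,r')|\le C\,\omega(r')\,e^{-\gamma\Delta}. \tag{19}
$$

It follows that $\mathcal E=O(\omega)$ and that the kernel of $\mathcal K$ is $O(\omega(r)\omega(r'))$. Their leading orders are bounded by a constant independent of $r_1$.

Equation (10) with source $g$ is now equivalent to

$$
X=\mathcal E\xi+\mathcal Kg+\mathcal KRX. \tag{20}
$$

Use the norm $\sup|X|/\omega$. Since $R\in\mathcal S^M$, every coefficient of $\mathcal KR$ is a bounded operator. Its leading order has norm at most $C\int^{r_1}r^M\omega\,d\tau$, which is below $\frac12$ for small $r_1$. The higher orders are nilpotent modulo $\epsilon^{N+1}$. Hence $1-\mathcal KR$ has an inverse that is bounded uniformly in the cutoffs. In particular, a unit source $F=\delta(r-r')$ produces a solution of size $O(\omega(r)\omega(r'))$.

Define the limiting equation by setting $\rho_0=0$, dropping the terms with $\beta_i$, and using $\bar R$, $\bar\kappa$ and $\bar\vartheta=\bar\Theta-\int_r^{r_1}\bar q\,d\tau$. It is solved in the same way. On $r\ge3\rho$ the two equations differ in three respects only:

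- The phases differ by the constant $\Theta-\bar\Theta=O(\rho^\sigma)$.
- Each term with a $\beta_i$ contains $E(\rho_0,r)$ for some $r\ge3\rho$. By Eq. (19) this is $O(\omega(r)e^{-\gamma'\rho^{-1/2}})$ with $\gamma'>0$.
- The parts of the integrals $\mathcal KRX$ over $r'<3\rho$ are different. Each is smaller than $\rho^\sigma\omega(r)$, because $M$ is large.

Applying the bounded inverse on $[3\rho,r_1]$, we find that the solutions differ there by $O(\rho^\sigma)$ in the weighted norm.

It remains to impose the outgoing condition. Let $\mathsf f\sim e^{i(kr-l\pi/2)}$ be the matrix Jost solution, which is cutoff independent for $r\ge r_1$. Let $u$ be the matrix of the two solutions of Eq. (20) with $g=0$ and unit vectors $\xi$. The outgoing condition at $r_1$ is a linear equation for $\xi$, whose matrix is

$$\mathcal J=\mathsf f^Tu'-\mathsf f'^Tu=\bar{\mathcal J}+O(\rho^\sigma).$$

It is invertible for small $\rho$ whenever $\bar{\mathcal J}^{(0)}$ is.

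At leading order and finite cutoff, a regular solution $v$ satisfies

$$\operatorname{Im}(v^\dagger v')(r_1)=-\operatorname{Im}z\int_0^{r_1}|v|^2dr .$$

For $\operatorname{Re}k>0$ this is nonpositive, and it remains so in the limit. For a nonzero outgoing solution the same quantity is strictly positive. The case $\operatorname{Re}k<0$ follows by conjugation. Hence $\det\bar{\mathcal J}^{(0)}$ can vanish only for imaginary $k$. These zeros are the bound-state poles that we have excluded.

This constructs $G(r,r')$ for $\rho_0\le r,r'\le r_1$. For $r'>r_1$ and $r<r'$ one uses $G=-u(r)\mathcal J^{-1}\mathsf f(r')^T$, and then the symmetry of $G$. For $r<\rho_0$ the kernel is the free regular solution matched at $\rho_0$. If also $r'<\rho_0$, one adds the free Dirichlet Green function of the core, which is $O(\rho_0)$. Thus we have proved

$$
\begin{aligned}
|G(r,r')|&\le C\,\omega(r)\omega(r')&&(r,r'>0),\\
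|G(r,r')-\bar G(r,r')|&\le C\rho^\sigma\omega(r)\omega(r')&&(r,r'\ge3\rho).
\end{aligned} \tag{21}
$$

The limit $\bar G$ depends on the constants $\theta$, but not on the regulators.

## VI. The off-shell behavior of the two-nucleon $T$-matrix

Equation (21) cannot be inserted directly into Eq. (5), because $V$ and $\omega$ are singular. We first remove $V$ from the neighborhood of the origin. Let $\eta(x)$ be smooth, equal to 1 for $x\le1$ and to 0 for $x\ge2$. Put $\eta_1=\eta(r/r_1)$ and

$$
F_p=(z-h_0)(\eta_1\phi_p)+(1-\eta_1)V\phi_p .
$$

This function is cutoff independent, decreases exponentially, and equals $(z-p^2)\phi_p$ for $r\le r_1$. Since $V\phi_p=F_p-(z-h)(\eta_1\phi_p)$,

$$
T=\langle F_{p'},GF_p\rangle+\langle\phi_{p'},(1-\eta_1)V\phi_p\rangle-\langle\eta_1\phi_{p'},F_p\rangle. \tag{22}
$$

Only the first term depends on the cutoffs.

We now separate the nonoscillating part of $GF_p$. On $[\rho_0,r_1]$ let $Z=-r^3B^{-1}\in\mathcal S^3$, so that $z-h=\partial_r^2+Z^{-1}$. Put

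$$
\mathcal Z=\sum_{m=0}^M(-Z\partial_r^2)^mZ,\qquad
\psi_p=\zeta\,\mathcal ZF_p,\qquad \zeta=[1-\eta(r/\rho_0)]\,\eta(2r/r_1).
$$

Each factor $Z\partial_r^2$ gains one power of $r$. The sum telescopes:

$$(z-h)\mathcal ZF_p-F_p=\partial_r^2(-Z\partial_r^2)^MZF_p\in\mathcal S^{M+2}.$$

The residual source $\tilde F_p=F_p-(z-h)\psi_p$ therefore has three properties. It is $O(\rho_0)$ for $r\le2\rho_0$. It is $O(r^{M+2-sN})$ for $2\rho_0\le r\le r_1/2$. It is cutoff independent for $r\ge3\rho$.

From $GF_p=\psi_p+G\tilde F_p$ and the symmetry of $G$ we obtain

$$
\langle F_{p'},GF_p\rangle=\langle F_{p'},\psi_p\rangle+\langle\psi_{p'},\tilde F_p\rangle+\langle\tilde F_{p'},G\tilde F_p\rangle. \tag{23}
$$

The integral of $\omega|\tilde F_p|$ is bounded, and its part over $r<3\rho$ is $O(\rho^2)$. Also $\psi_{p'}=O(\omega)$. By Eq. (21), the last two terms of Eq. (23) converge with error $O(\rho^\sigma)$. Their limits are independent of the regulators.

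The first term is local:

$$
\langle F_{p'},\psi_p\rangle=(z-p'^2)(z-p^2)\int\zeta\,\mathcal B\,dr,\qquad \mathcal B=\phi_{p'}\mathcal Z\phi_p. \tag{24}
$$

It vanishes when either momentum is on shell. Thus the half-shell $T$-matrix converges at all orders.

Off shell, $\mathcal B^{(\nu)}_{l'l}$ is $O(r^{l+l'+5-s\nu})$. It is holomorphic in $z,p^2,p'^2$ for $r^3|z|<c_*$ and $r|p|,r|p'|<1$. The coefficient of $z^jp^{2n}p'^{2n'}$ is therefore

$$
O\big(r^{\,l+l'+5-s\nu+3j+2n+2n'}\big).
$$

Only the monomials listed in Eq. (6) can fail to be integrable at the origin. The sum of all the others is $O(r^{\sigma-1})$, and it is cutoff independent for $r\ge3\rho$. This proves the convergence asserted in (ii).

The threshold is attained. Take an uncoupled attractive wave and $s=1$. Let the only correction be $U_\nu$ with $\nu=2l+6$, equal to $r^{-3-\nu}$ near the origin, and let the couplings of orders $1,\dots,\nu-1$ vanish. For $r>3\rho$ we have $Z^{(\nu)}=\alpha^{-4}r^{3-\nu}(1+O(r))$. Hence $\mathcal B^{(\nu)}$ is a nonzero multiple of $r^{-1}(1+O(r))$. The region $[2\rho,3\rho]$ contributes $O(1)$, since $c^{(\nu)}=O(\rho^{-\nu})$. The expression (24) then diverges as $\ln\rho$.

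## VII. Scattering data and the number of counterterms

The constants $\theta$ depend on our auxiliary choices of $r_1$ and $M$. We now trade them for phase shifts.

Let $(a_0,d_0)$ be the rotated components of the limiting problem formed with $\bar\Theta=0$. The argument used for Eq. (20) gives a unique solution for any prescribed values of $a_0(0)$, $d_0(0)$ and $x_+(r_1)$. Call $u_a,u_d,u_+$ the three solutions with unit data. They are real for real $z$ and independent of $\theta$.

Since $d=d_0\cos\bar\Theta-a_0\sin\bar\Theta$, the limiting condition $d(0)=0$ selects the span of $u_+$ and $u_a\cos\bar\Theta+u_d\sin\bar\Theta$. For $k>0$ one has $S=\mathcal J^*\mathcal J^{-1}$, and the determinant of $\mathcal J$ is linear in each column. Therefore

$$
\bar\delta(k)=-\arg\big[\mathcal A_1(k)\cos\bar\Theta+\mathcal A_2(k)\sin\bar\Theta\big]\pmod\pi, \tag{25}
$$

where $\mathcal A_1$ and $\mathcal A_2$ do not depend on $\theta$.

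By Sec. V, the leading order of the bracket vanishes for no real $\bar\Theta^{(0)}$. Hence $\operatorname{Im}(\mathcal A_1^{(0)*}\mathcal A_2^{(0)})\ne0$. The map $\theta_0^{(0)}\mapsto\bar\delta^{(0)}$ is then a bijection modulo $\pi$, with a nonzero derivative $g(k)$.

At finite cutoff the leading phase shift is continuous in the coupling and lies within $O(\rho^\sigma)$ of this function. The leading datum is therefore attained at every small $\rho$. It fixes $\theta_0^{(0)}$ modulo $\pi$ up to $O(\rho^\sigma)$. A shift by $\pi$ only reverses the signs of $a$ and $d$, and leaves $\bar G$ unchanged.

At order $\nu\ge1$, Eqs. (17) and (25) give

$$
\bar\delta^{(\nu)}(k)=g(k)\sum_{j=0}^{J_\nu}\theta_j^{(\nu)}k^{2j}+\text{terms independent of }\theta^{(\nu)}. \tag{26}
$$

At $J_\nu+1$ distinct momenta, the linear part of this map is a Vandermonde matrix times an invertible diagonal matrix. At finite cutoff $\delta^{(\nu)}$ is also affine in $\theta^{(\nu)}$, because it is affine in $c^{(\nu)}$. It converges to Eq. (26) uniformly on bounded sets, so its linear part converges too and is invertible for all small $\rho$.

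By induction, the data determine the $\theta^{(\nu)}$ uniquely, and these converge with error $O(\rho^\sigma)$ to values independent of the regulators. Since the limiting amplitudes are smooth in $\theta$, this completes the proof of (i) and (ii).

We turn to the necessity of the counterterms in the chiral case. Suppose that $r^{3+\nu}U_\nu$ is bounded together with its $r\partial_r$ derivatives and tends to a matrix $A_\nu$. Suppose also that $\lambda_\nu=e^TA_\nu e\ne0$, where $e$ is the attractive eigenvector of $A$. Fix $i\le J_\nu$, keep the lower orders as in (i), and consider the line of regulators

$$
\chi_\nu(x)+t\,x^\nu w_i(x),\qquad t\in\mathbb R .
$$

We claim that, for all $t$ with at most one exception, the phase shifts $\delta^{(\nu)}$ cannot stay bounded if the counterterm $w_i$ is omitted.

Indeed, a change $\Delta t$ adds $\epsilon^\nu\Delta t\,\rho^{-\nu}w_i\,r^{3+\nu}U_\nu$ to $B$. By first-order perturbation of the eigenvalue $-q_0^2$, it changes $\Xi_j$ by

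$$
\Delta t\,\lambda_\nu\rho^{-\nu}\big[\mathsf M_{ji}+o(\rho^{3j-1/2})\big].
$$

If $\delta^{(\nu)}$ is bounded at $J_\nu+1$ momenta for both values of $t$, then so is $\theta^{(\nu)}$. Equation (16) then gives

$$
\Delta c_i^{(\nu)}=-\Delta t\,\lambda_\nu\rho^{-\nu}(1+o(1))+O(\rho^{1/2-3J_\nu}).
$$

The first term dominates, because $3J_\nu-\frac12<\nu$. So $c_i^{(\nu)}$ cannot vanish for both regulators, and (iii) is proved.

The superficial degree of divergence used in Refs. [10,15,16] calls for $\lfloor(2\nu+1)/5\rfloor+1$ subtractions in a first-order integral. That estimate uses the factors $z^jr^{5j/2}$ in the wave function. They arise from expanding $\sin\vartheta$ in $z$, whereas the phase itself contains only $z^jr^{3j-1/2}$. In particular, leading two-pion exchange ($\nu=2$) requires one counterterm here, rather than two. This count concerns finiteness only. If one prefers to fit a second constant at $\nu=2$, all the convergence results apply with $s$ just above $5/4$.

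## VIII. The accuracy of the expansion

We now prove (iv). Let $\epsilon$ be a positive number and $J=J_{N+1}$. Wherever the corrections act, $\epsilon r^{-s}\le\mu$. For small $\mu$ the construction of Sec. III therefore applies to the full potential. Its coefficients are holomorphic for $|\epsilon|<c_*r^s$, and their Taylor coefficients are the formal ones used above.

Put $\Theta_N=\sum_{\nu\le N}\epsilon^\nu\bar\Theta^{(\nu)}$. We require $[\Theta]_j=[\Theta_N]_j$ for $j\le J$, modulo $2\pi$ for $j=0$. At $c=0$ the mismatch has three parts:

- The leading order contributes $o(\rho^{3j-1/2})$. For $j=0$ it is bounded modulo $2\pi$, and for $j\ge1$ we use $\rho_0\le\rho^{3/2}$.
- An order $1\le\nu\le N$ contributes $O(\epsilon^\nu\rho^{3j-1/2-s\nu})=O(\mu^\nu\rho^{3j-1/2})$, by the estimates of Sec. IV.
- The Taylor remainder in $\epsilon$ contributes at most $C\epsilon^{N+1}\int_{2\rho}^{r_1}r^{3j-3/2-s(N+1)}dr=O(\mu^{N+1}\rho^{3j-1/2})$.

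Divide the $j$th equation by $\rho^{3j-1/2}$. The mismatch is then $O(\mu)+o(1)$. The Jacobian differs by $O(\mu+|c|+\rho^{1/2})$ from the invertible limit of Eq. (15). The contraction principle gives real couplings $c_i=O(\mu)$ that solve the equations.

Consider next the terms of degree greater than $J$ in $z$. The core and the region $r<3\rho$ contribute $O(\rho^{3J+5/2})$ to $\Theta-\Theta_N$. The region $r>3\rho$ contributes at most

$$C\epsilon^{N+1}\int_0^{r_1}r^{3J+3/2-s(N+1)}dr.$$

Both contributions are $O(\epsilon^{N+1})$, because $3J+\frac52>s(N+1)$. Hence $\Theta=\Theta_N+O(\epsilon^{N+1})$ modulo $2\pi$.

For real $k$ the phase $\vartheta$ is real and $\kappa$ is positive, so the exact kernel $\mathcal K$ is bounded and Eq. (20) is a contraction. On $r,r'\ge3\rho$, apply Taylor's formula to $\sin\vartheta$, $\cos\vartheta$, $E$ and $R$. It shows that the formal solution, summed through order $N$, satisfies the exact equation up to $O(\epsilon^{N+1})\omega(r)$. The terms with $\beta_i$ and the region $r'<3\rho$ contribute less than this, since $M$ is large.

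The exact and the truncated solutions therefore agree at $r_1$ up to $O(\epsilon^{N+1})$. The Jost solution is analytic in $\epsilon$ there. Thus

$$
S(k)=\sum_{\nu=0}^N\epsilon^\nu\bar S^{(\nu)}(k)+O(\epsilon^{N+1}), \tag{27}
$$

as claimed. In a repulsive wave only this last comparison is needed.

## IX. The singlet channels

In a singlet wave $U_0=O(1/r)$, and the leading order needs no cutoff. In the ${}^1S_0$ channel we include the usual point interaction. It is defined by a real, energy-independent boundary condition that selects a solution with $u(0)=1$. Let $u(r,z)\simeq r^\lambda$ be the leading-order solution, where $\lambda=0$ in this case and $\lambda=l+1$ otherwise.

We assume $|U_\nu|\le Cr^{-2-s'\nu}$ for $r\le1$, with $s'\nu$ never an odd integer. The chiral potentials have $U_1=0$, so $s'$ may be taken just above $3/2$. The perturbation is

$$
\delta V=\sum_{\nu=1}^N\epsilon^\nu\Big[\chi_\nu(r/\rho)U_\nu+r^{-2}\sum_{i=0}^{J'_\nu}c_i^{(\nu)}w_i(r/\rho)\Big],\qquad
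J_\nu'=\Big\lfloor\frac{s'\nu+1}2\Big\rfloor-\lambda .
$$

There is no counterterm if $J'_\nu<0$.

Rescale the Volterra equation for $u$ by $r$. It shows that, as $r\to0$, $u/r^\lambda$ tends to the corresponding free function of $zr^2$, uniformly for bounded $zr^2$. The limit is $\cos kr$, or a multiple of $\hat j_l(kr)/(kr)^{l+1}$. Hence $u\ne0$ on $(0,r_1]$ for small $r_1$, and $\partial_z^ju^{\pm2}=O(r^{\pm2\lambda+2j})$. The free Taylor coefficients alternate in sign, so

$$[u^2]_j=r^{2\lambda+2j}(\gamma_j+o(1)),\qquad\gamma_j\ne0.$$

For the perturbed solution $\psi$, put $y=u^2(\psi'/\psi-u'/u)$. This is a variable-phase function [21]. It vanishes for $r<2\rho$ and satisfies

$$
y'=u^2\,\delta V-y^2/u^2. \tag{28}
$$

We use Polchinski's device [22] of integrating convergent and divergent terms in opposite directions. Put $e_j=2\lambda-1+2j-s'\nu$, which is negative exactly for $j\le J'_\nu$. For these $j$ we impose $[y^{(\nu)}(r_1)]_j=\theta_j^{(\nu)}$. We claim that

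$$
c^{(\nu)}=O(\rho^{-s'\nu}),\qquad |\partial_z^jy^{(\nu)}|\le Cr^{e_j}\quad(j\ge0). \tag{29}
$$

Assume this for lower orders. Apart from the new counterterm, the $j$th $z$-derivative of the right side of Eq. (28) at order $\nu$ is $O(r^{e_j-1})$. The imposed conditions thus form a linear system with right side $O(\rho^{e_j})$ and matrix

$$
\rho^{2\lambda-1+2j}\Big[\gamma_j\int w_i\,x^{2\lambda-2+2j}dx+o(1)\Big].
$$

This matrix is invertible by the Vandermonde argument of Sec. IV, which gives the first bound in Eq. (29).

For $j>J'_\nu$, the second bound follows by integrating Eq. (28) outward from the origin. For $j\le J'_\nu$, it follows at $z=0$ by integrating inward from $r_1$. Taylor's formula in $z$ extends it to all energies considered.

Define $\bar y$ by the same recursion without regulators or counterterms. Choose $\sigma$ smaller than every positive $e_j$ at the orders $\nu\le N$. Then

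$$
|\partial_z^j(y-\bar y)^{(\nu)}|\le C(\rho/r)^\sigma r^{e_j}.
$$

For $r<3\rho$ this follows from Eq. (29), which $\bar y$ also obeys. For $r\ge3\rho$ it follows by the same induction and the same two integrations. Thus $\psi'/\psi$ at $r_1$ converges to a regulator-independent limit.

The phase shift is $\delta=-\arg(\mathsf f\,\psi'/\psi-\mathsf f')$, evaluated at $r_1$. Its derivative with respect to $\psi'/\psi$ is $-k/|\mathsf f\,\psi'/\psi-\mathsf f'|^2$, which is nonzero. Hence Eq. (26) holds with $J'_\nu$ in place of $J_\nu$, and the fit to data proceeds as in Sec. VII. This proves (v).

In the ${}^1S_0$ channel the chiral case uses $\lfloor(3\nu+2)/4\rfloor+1$ counterterms at order $\nu$. Without pion exchange the construction reduces to the effective range expansion, which is the on-shell result of Refs. [3,23].

## X. Summary and Discussion

We have proved that the two-nucleon amplitude with static pion exchange can be renormalized at every order of distorted-wave perturbation theory, in each partial wave. The regulated interactions are Hermitian and energy independent, so they satisfy Eq. (1). The equations for the couplings are nonsingular at all sufficiently small cutoffs. This carries the program of Ref. [3] over to the theory with pions, and extends the first-order results of Refs. [15,16] to all orders. Equation (27) shows that in the triplet waves the resulting series is the asymptotic expansion of an exactly unitary finite-cutoff amplitude.

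In the triplet waves the off-shell behavior is much more constrained than in the pionless ${}^1S_0$ amplitude of Ref. [3]. The half-shell $T$-matrix contains no parameter beyond those fitted to phase shifts. The fully off-shell matrix first requires a subtraction at order $Q^6$ in the ${}^3S_1$ wave, and at order $Q^8$ in the ${}^3P_J$ waves. The reason is that the scattering states oscillate or decay so rapidly at the origin that a plane wave couples there only to the local response (24).

These results have definite limits. Off-shell amplitudes depend on the choice of fields, and a unitary transformation changes them together with the three-nucleon force [24]. Our uniqueness statement refers to the local representation (4). We make no off-shell claim for the singlets, and no claim about cutoff independence for three nucleons. Momentum-dependent relativistic corrections are not included. Neither are separable momentum cutoffs, for which exceptional values do occur [13]. Finally, the estimates hold at fixed order and fixed angular momentum. They do not establish convergence of the chiral series, or the size of its errors at physical parameter values.
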